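\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CBbb}{\mathbb C}
\newcommand{\PBbb}{\mathbb P}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\Bfrak}{\mathfrak B}
\newcommand{\Kfrak}{\mathfrak K}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}
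\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[H\"older continuity of the Hitchin-Kobayashi correspondence]{The Hitchin-Kobayashi correspondence over normal varieties is H\"older continuous but not analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the singular Donaldson-Uhlenbeck-Yau theorem with parameters. Over any compact normal variety polarized by K\"ahler forms, the admissible Hermitian-Yang-Mills connection attached to a semistable torsion-free sheaf is H\"older continuous in every flat family, also at strictly semistable and non-reflexive members. At stable reflexive sheaves the inverse correspondence is Lipschitz, and along their locally trivial deformations the metric is real-analytic. For polarized projective varieties this makes the Hitchin-Kobayashi correspondence a homeomorphism of moduli spaces, with a H\"older extension to the Gieseker compactification. H\"older regularity is the most that is true in general: we construct families of stable reflexive sheaves, on normal surfaces and on a smooth threefold, for which the exponent is arbitrarily small.
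\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
By the theorem of Donaldson and Uhlenbeck-Yau (\cite{Don}, \cite{UY}), a stable bundle on a compact K\"ahler manifold carries a Hermitian-Yang-Mills (HYM) metric. Bando and Siu (\cite{BS}) extended this to reflexive sheaves. Over singular spaces, after the projective cases treated in \cite{CW2}, Chen proved that every stable reflexive sheaf on a compact normal variety with a K\"ahler multipolarization has an admissible HYM metric, unique up to scale (\cite[Theorem 1.1]{Chen}). Later work added pointwise estimates (\cite{CGNPPW}), non-K\"ahler varieties (\cite{Pan}), Higgs fields (\cite{ZZZ}), and nef and big classes (\cite{Jin}). These are existence theorems for one sheaf at a time. Our subject is the dependence of the solution on the sheaf.

For stable vector bundles on a manifold, the correspondence is a real-analytic isomorphism of moduli spaces (\cite{FS}, \cite{LT}). For degenerations to torsion-free sheaves, continuity is known on smooth surfaces (\cite{Li}, \cite{Mor}, \cite{BTT}, \cite{Zhou}) and on projective manifolds (\cite{GSTW}). Over normal varieties, Chen obtains a bijection of sets when the variety is smooth in codimension two, and leaves open whether it can be improved to an analytic isomorphism (\cite[Theorem 1.5, Remark 1.6]{Chen}). We show that in general it cannot, and we determine the regularity that it does have.

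\subsection{Singular Donaldson-Uhlenbeck-Yau theorem with parameters}
Throughout, $X$ is a compact connected normal variety of dimension $n\geq2$ with K\"ahler forms $\omega_1,\dots,\omega_{n-1}$. On $X^{reg}=X\setminus X^s$ we use the balanced metric $\omega$ with $\omega^{n-1}=\omega_1\wedge\cdots\wedge\omega_{n-1}$, and stability means slope stability for this form. Put $\Theta_H=\sqrt{-1}\Lambda_\omega F_H$. A metric is HYM if $\Theta_H=\lambda\id$ with $\lambda$ constant. It is admissible if it is smooth off a subvariety of codimension at least two and $F_H\in L^2$.

For a semistable sheaf $E$, let $\Gr E$ be the graded sheaf of a Jordan-H\"older filtration, and let $A_E$ be the admissible HYM connection on $(\Gr E)^{**}$. In a family these connections live on different bundles and have different singular sets. We compare unitary connections $A,B$ on Hermitian bundles of the same rank by
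\begin{equation}\label{distance}
d(A,B)=\inf_\Phi\big(\|\nabla_{A,B}\Phi\|_{L^2(X)}+\|\id-\Phi^*\Phi\|_{L^2(X)}\big).
\end{equation}
Here $\Phi$ runs over Lipschitz bundle maps of operator norm at most one, with compact support in the common domain of $A$ and $B$. Off the support, $|\id-\Phi^*\Phi|^2$ is taken to be the rank. This is the $L^2$ distance between gauge orbits, relaxed so that gauge transformations may be cut off. It is a metric on the gauge classes of the connections $A_E$ (Section \ref{sec:distance}). Taking the two norms only over a compact set $K$ gives a smaller quantity $d_K$.

\begin{thm}\label{main}
Let $\Ecal$ be a flat family of torsion-free sheaves on $X$ over a reduced complex space $S$, whose fiber $\Ecal_0$ at $0\in S$ is semistable. After shrinking $S$, all fibers are semistable, and there are $C,\alpha>0$ such that the connections $A_s=A_{\Ecal_s}$ have the following properties.
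\begin{enumerate}
\item For all $s,s'\in S$,
$$d(A_s,A_{s'})\leq C|s-s'|^\alpha.$$
\item If $\Ecal_0$ is stable, so are all fibers, and their HYM metrics $H_s$ can be scaled so that
$$\|H_s-H_{s'}\|_{C^l(K)}\leq C_{K,l}|s-s'|^\alpha$$
for every $l$, every compact $K\subset X^{reg}$ on which $\Ecal_0$ is locally free, and $s,s'$ near $0$.
\item If $\Ecal_0$ is stable and reflexive, and the Kodaira-Spencer map $T_0S\to\Ext^1(\Ecal_0,\Ecal_0)$ is injective, then
$$|s-s'|\leq C\,d(A_s,A_{s'}).$$
\item If $\Ecal_0$ is stable and reflexive, and the family is trivial locally on $X$, then $H_s\in C^0(K)$ and $A_s\in L^2(K)$ are real-analytic in $s$. This applies whenever $\Ecal_0$ is stable and locally free.
\end{enumerate}
\end{thm}

Distances in $S$ are taken in a local embedding, and in (2) and (4) we use local holomorphic frames of $\Ecal$. There is no assumption on the singularities of $X$, and $X$ need not be projective. We do not know of a modulus of continuity as in (1) in the literature, even for smooth $X$. Chen's existence theorem is used in the proof.

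\subsection{Hitchin-Kobayashi correspondence for moduli spaces}
\begin{cor}\label{moduli}
Suppose all $\omega_j$ represent the same ample class. Let $\overline M(P)$ be the Gieseker moduli space of semistable torsion-free sheaves with Hilbert polynomial $P$, and let $M(P)$ be the open set of slope stable reflexive sheaves. Then $E\mapsto A_E$ is H\"older continuous on $\overline M(P)$. It restricts to a homeomorphism, with locally Lipschitz inverse, from $M(P)$ onto the space of gauge classes of irreducible admissible HYM connections on reflexive sheaves with Hilbert polynomial $P$.
\end{cor}

When $X$ is smooth in codimension two, every admissible HYM connection lives on a reflexive sheaf (\cite[Corollary 1.4]{Chen}). So for each $P$ this upgrades the bijection of \cite[Theorem 1.5]{Chen}.

\begin{rmk}
Unlike the topologies in \cite{Li} and \cite{GSTW}, the distance $d$ does not record a bubbling cycle. For non-projective $X$, Theorem \ref{main} gives the two-sided estimate on each Kuranishi space of a stable reflexive sheaf. We do not prove a global homeomorphism in that case, since our argument for it uses the compactness of $\overline M(P)$.
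\end{rmk}

\subsection{Failure of analyticity}
\begin{thm}\label{examples}
For every $\beta>0$ there is a flat family of stable reflexive sheaves over a disc, and a compact set $K\subset X^{reg}$ on which they are locally free, such that
$$d(A_t,A_0)\geq d_K(A_t,A_0)\geq|t|^\beta\qquad\text{for all small }t.$$
One may take either
\begin{enumerate}
\item sheaves of rank two on a projective surface with a single rational double point, or
\item sheaves of rank four on a smooth projective threefold independent of $\beta$.
\end{enumerate}
The K\"ahler forms are arbitrary in both cases.
\end{thm}

Thus $\alpha$ in Theorem \ref{main} has no lower bound in terms of the rank and the dimension. Moreover, no choice of gauge makes $A_t$ differentiable in $t$, even away from all singularities. Hence the correspondence is not analytic for any structure on the gauge theoretic moduli space in which the connections vary differentiably on compact sets, as they do in the classical case.

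\subsection{A uniform estimate for approximate solutions}
One ingredient of the proof is a quantitative form of the uniqueness in Chen's theorem. Let $Z\supset X^s$ be a subvariety of codimension at least two. Call a smooth metric on a bundle $E|_{X\setminus Z}$ \emph{moderate} if local sections of the sheaves $E$ and $E^*$ have norm $O(\dist(\cdot,Z)^{-N})$ for some $N$.

\begin{thm}\label{effective}
There is a constant $C$, depending only on $X$, the $\omega_j$ and $r$, with the following property. If $E$ is a semistable reflexive sheaf of rank $r$ with Einstein constant $\lambda$, and $A_H$ is the Chern connection of a moderate metric $H$ on $E$, then
$$d(A_H,A_E)^2\leq C\int_X|\Theta_H-\lambda\id|.$$
\end{thm}

The finite dimensional model is Henrici's bound for the distance from a matrix $M$ to the normal matrices by $\|[M,M^*]\|^{1/2}$ (\cite{Hen}).

\subsection{Sketch of the proof}
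Suppose one fiber has an approximate HYM metric off the $\delta$-neighborhood of a set of codimension two, with bounds polynomial in $\delta^{-1}$. This metric can be moved to all fibers within distance $\delta^M$. A local version of Theorem \ref{effective} then shows that their HYM connections agree up to a power of $\delta$ (Section \ref{sec:comparison}).

The difficulty is that HYM metrics degenerate near a strictly semistable fiber. A large gap among their eigenvalues gives an almost holomorphic subbundle, but only away from a bubbling set. In Section \ref{sec:subsheaves} we use the Hartogs phenomenon to show that such subbundles are governed by a finite dimensional analytic equation. The \L ojasiewicz inequality then produces a true subsheaf of the same slope in a nearby fiber. After fewer than $r$ repetitions no large gap is left, and the first step applies (Section \ref{sec:proof}).

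In the examples (Section \ref{sec:examples}), a subharmonic function equal to $1$ for $t=0$ is forced to be small on a set whose capacity is a small power of $|t|$. The resulting flux is visible far from the singular point.

\section{Preliminary results}
\subsection{Conventions and known results}
Integrals are taken with respect to the volume of $\omega$, normalized to have mass one. Put $\Delta=\sqrt{-1}\Lambda_\omega\partial\dbar$. Since $d\omega^{n-1}=0$, we have $\int\phi\Delta\psi=-\frac12\int\langle d\phi,d\psi\rangle$ when $\phi$ has compact support in $X^{reg}$. A holomorphic map $\Phi:(E_1,H_1)\to(E_2,H_2)$ satisfies
\begin{equation}\label{bochner}
\Delta|\Phi|^2=|\nabla\Phi|^2+\langle\Phi\Theta_{H_1}-\Theta_{H_2}\Phi,\Phi\rangle.
\end{equation}
We write $\Hcal^k$ for Hausdorff measure. The constants $C,N$ may increase from line to line. See \cite{BM} for the \L ojasiewicz inequalities and \cite{Chirka} for standard facts on analytic sets. We use the following results of \cite{Chen}.

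\begin{itemize}
\item[(C1)] The forms $\omega,\omega_j$ are mutually comparable, and the Sobolev inequality holds for functions with compact support in $X^{reg}$ (Sections 2.1 and 2.5). As $X^{reg}$ is connected, Rellich's theorem then gives the Poincar\'e inequality.
\item[(C2)] A reflexive sheaf is polystable if and only if it has an admissible HYM metric. The metric is smooth on the locally free locus in $X^{reg}$, and $\lambda$ is a fixed positive multiple of the slope. The connection is unique, and it is irreducible exactly when the sheaf is stable (Theorem 1.1, Sections 2.5 and 3). By Jordan-H\"older filtrations, reflexive exterior powers of semistable sheaves are therefore semistable.
\item[(C3)] Local sections are locally bounded for an admissible HYM metric (Section 2.5). The bound is stated there for global sections, but the $W^{1,2}$ estimate and the Moser iteration that prove it are local. See also \cite[Theorem 1.2]{CGNPPW}.
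\item[(C4)] If $Z\supset X^s$ is a subvariety of codimension at least two, degrees are computed by pairing $c_1$ with a closed form with compact support in $X\setminus Z$ (Sections 2.1 and 2.3).
\item[(C5)] Let $E$ be stable of rank $r$, let $p:\hat X\to X$ be a K\"ahler resolution, and let $\hat E$ be reflexive and equal to $E$ off the exceptional set. The trace-free part $F^0$ of the HYM curvature satisfies
$$\int|F^0|^2\leq C\,\big(2rc_2(\hat E)-(r-1)c_1(\hat E)^2\big).[p^*\omega_1]\cdots[p^*\omega_{n-2}].$$
This is Corollary 1.7 together with the pointwise Hodge-Riemann inequality of Section 2.2, which is uniform by (C1).
\end{itemize}
We also use Uhlenbeck compactness for multipolarizations (\cite{CW1}). A sequence of smooth HYM connections with locally bounded $L^2$ curvature has a subsequence which converges smoothly, up to gauge, off a closed set of locally finite $\Hcal^{2n-4}$ measure.

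\subsection{Families}\label{sec:families}
Our induction does not preserve flatness, so we use a weaker notion. Let $(S,0)$ be a germ of a reduced complex space, embedded in $T_0S$. We shrink $S$ freely.

\begin{defi}
A \emph{family} of rank $r$ is a coherent sheaf $\Ecal$ on $X\times S$ which is locally free of rank $r$ off a subvariety $\Zcal\supset X^s\times S$, all of whose fibers $Z_s$ have codimension at least two in $X$. We put
$$E_s=(\Ecal|_{X\times\{s\}})^{**},\qquad \varrho(x,s)=\min\{\tfrac12,\dist((x,s),\Zcal)\}.$$
\end{defi}

Distances on $X$ come from a fixed embedding into a Euclidean space by smooth functions, obtained by cutting off local holomorphic embeddings. Flat families of torsion-free sheaves are families. So are pull-backs, duals and exterior powers of families. By (C4), the slope $\mu$ of $E_s$ and the Einstein constant $\lambda$ do not depend on $s$. A single sheaf is a family over a point.

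Choose a finite cover $\{U_a\}$ of $X$, generators $e_{aj}$ of $\Ecal$ on $U_a\times S$, and functions $\rho_a\in C_c^\infty(U_a)$ without common zero. The sections $\rho_ae_{aj}$ define a smooth surjection $q_s$ from a trivial bundle onto $E_s|_{X\setminus Z_s}$, holomorphic in $s$. The \emph{reference metric} $h=h_s$ is the quotient metric; for one sheaf it is used in \cite{CGNPPW}. Near a point where $\rho_a\neq0$, all generators are holomorphic combinations of the $e_{aj}$. So $E_s^*$ is a holomorphic subbundle of a trivial bundle, and $h^*$ is induced by a metric on that bundle which is smooth across $\Zcal$. Curvature decreases in subbundles, hence
\begin{equation}\label{reference}
\Theta_h\geq-C\id\quad\text{on }X\setminus Z_s,\text{ uniformly in }s.
\end{equation}
We compare fibers by $I_{s,s'}=q_{s'}q_s^*:E_s\to E_{s'}$. This is holomorphic in $s'$, and $I_{s,s}=\id$.

\subsubsection*{Polynomial bounds}
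Apply the \L ojasiewicz inequality to the Jacobian minors of local equations of $X$ and to the minors of local presentations of $\Ecal$. If $\varrho(x,s)\geq\delta$, then $x$ is the center of a coordinate ball of radius $\delta^N$ in $X^{reg}$, and $r$ of the generators form a frame of $\Ecal$ over the product of this ball with $\{|s'-s|<\delta^N\}$. By Cramer's rule, the only denominators needed to express our data in these coordinates and frames are minors of size at least $\delta^N$. Hence $\omega^{\pm1}$, $h^{\pm1}$, $q$, their $x$-derivatives up to any fixed order, and their Lipschitz constants in $s'$ are bounded by $\delta^{-N}$.

The same reasoning applies to a fixed homomorphism of families that has constant rank off $\Zcal$, and to its Moore-Penrose inverse. We refer to these estimates as the \emph{polynomial bounds}. The exponent $N$ depends only on the families involved.

\medskip
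A \emph{cut-off} is a smooth function $\chi:X\to[0,1]$ with compact support in $X^{reg}$. Put
$$e(\chi)=\int\big(1-\chi+|d\chi|^2+|\Delta\chi|\big).$$
Then $e(\chi\chi')\leq3e(\chi)+3e(\chi')$.

\begin{lem}\label{cutoff}
There are $C,\kappa>0$ such that, for all $s$ and all small $\delta$, some cut-off $\chi$ supported in $\{\varrho(\cdot,s)>\delta\}$ has $e(\chi)\leq C\delta^\kappa$.
\end{lem}
\begin{proof}
Near a point of $Z_0$, choose ambient linear coordinates $(z',z_{n-1},z_n,\dots)$, with $z'\in\CBbb^{n-2}$, such that $(z',s)$ is finite on $\Zcal$. Then $\Zcal$ satisfies equations $P_j(z',s;z_j)=0$ for $j\geq n-1$, where $P_j$ is monic in $z_j$ of degree at most $D$. For fixed $s$ these equations define a complete intersection $Y_s$ of dimension $n-2$, whose volume is locally bounded uniformly in $s$. By Lelong's lower bound for volumes, $Y_s$ is locally covered by $C\tau^{4-2n}$ balls of radius $\tau$.

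If $\varrho(x,s)\leq\delta$, then $|P_j|\leq C\delta$ at $(x,s)$, so $x$ is within $\tau=C\delta^{1/D}$ of $Y_s$. A ball of radius $\tau$ meets $X$ in volume at most $C\tau^{2n}$. Thus the $3\tau$-neighborhood of $\{\varrho(\cdot,s)\leq\delta\}$ has volume at most $C\tau^4$. Take the indicator function of the complement of the $2\tau$-neighborhood, and mollify it at scale $\tau$ in the ambient space. The result has $|d\chi|^2+|\Delta\chi|\leq C\tau^{-2}$, because $\partial\dbar$ commutes with restriction to $X$. So $e(\chi)\leq C\tau^2$.
\end{proof}

These cut-offs justify integration by parts and Moser iteration for bounded subsolutions across $Z_s$. We use this without further comment.

\subsection{The distance}\label{sec:distance}
Formula \eqref{distance} makes sense for connections defined on arbitrary open subsets of $X^{reg}$. It is symmetric, by taking adjoints. It satisfies the triangle inequality, because contractions satisfy $|\nabla(\Psi\Phi)|\leq|\nabla\Psi|+|\nabla\Phi|$ and
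$$\id-(\Psi\Phi)^*\Psi\Phi=(\id-\Phi^*\Phi)+\Phi^*(\id-\Psi^*\Psi)\Phi.$$
If $U$ is unitary with $|\nabla U|\leq\delta$ on the support of a cut-off $\chi$, then $\Phi=\chi U$ gives
\begin{equation}\label{unitary}
d(A,B)\leq\delta+Ce(\chi)^{1/2}.
\end{equation}
In particular $d(A_E,A_E)=0$. Conversely, if $d(A_E,A_{E'})=0$, a weak $W^{1,2}_{loc}$ limit of a minimizing sequence is a parallel unitary isomorphism.

\subsection{Estimates for holomorphic maps}
\begin{lem}\label{liouville}
Let $G$ be a stable reflexive sheaf with its HYM metric, locally free off a subvariety $Z\supset X^s$ of codimension at least two. Let $\Sigma\subset X\setminus Z$ be closed with locally finite $\Hcal^{2n-4}$ measure. Let $V$ be a HYM bundle on $X\setminus(Z\cup\Sigma)$ whose Einstein constant is at most that of $G$. Then a nonzero holomorphic map $\Phi:G\to V$ with $|\Phi|\leq C\dist(\cdot,Z)^{-N}$ is a constant multiple of a parallel isometric embedding.
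\end{lem}
\begin{proof}
By \eqref{bochner}, $w=\log(1+|\Phi|^2)$ is subharmonic. It is locally bounded on $X\setminus Z$, so it extends across the polar set $\Sigma$. For the cut-offs of Lemma \ref{cutoff},
$$\int\chi^2|dw|^2\leq4\int w^2|d\chi|^2\leq C\delta^\kappa|\log\delta|^2\to0.$$
So $|\Phi|$ is constant, and $\nabla\Phi=0$ by \eqref{bochner}. By irreducibility, $\Phi^*\Phi$ is a scalar.
\end{proof}

If $E_s$ is stable with HYM metric $H$, put
$$c_k(s)=\int\tr\wedge^k(h^{-1}H),\qquad\gamma_k(s)=\frac{c_{k-1}(s)c_{k+1}(s)}{c_k(s)^2}\quad(0<k<r).$$
The numbers $\gamma_k$ do not depend on the scaling of $H$; they measure the gaps between its eigenvalues. If $c_1=1$, then $c_r=\prod_k\gamma_k^{r-k}$.

\begin{lem}\label{sup}
The following hold uniformly for $s$ near $0$.
\begin{enumerate}
\item Let $V$ be polystable and reflexive of slope at most $k\mu$, with a HYM metric, and let $\Phi:(\wedge^kE_s,\wedge^kh)\to V$ be holomorphic and nonzero. Then $\sup|\Phi|^2\leq C\int|\Phi|^2<\infty$ and $\mu(V)\geq-C$.
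\item If $E_s$ is stable and $c_1(s)=1$, then $C^{-1}c_r(s)\varrho^Nh\leq H\leq Ch$. On each compact subset of $X\setminus Z_0$, the form $\tr F_H$ stays bounded as $s\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The function $|\Phi|^2=|\Phi\circ\wedge^kq_s|^2$ is bounded by (C3). By \eqref{bochner} and \eqref{reference}, $\Delta|\Phi|^2\geq-(C+\lambda_V)|\Phi|^2$. Moser iteration gives the first claim, and integration gives the second.

(2) Applying (1) to the identity gives $H\leq Ch$ and $w:=\det(h^{-1}H)/c_r\leq C$. Since $\int w=1$, the supremum of $w$ over a fixed large compact subset of $X\setminus Z_0$ is at least $1/2$. On compact sets $\Delta\log w$ is bounded together with its derivatives. Harnack's inequality and Schauder estimates then bound $\log w$ in $C^2$ on compact sets, and this bounds $\tr F_H$.

Let $h'$ be a reference metric for the family $(\wedge^r\Ecal)^*$, and put $w'=c_r(\det H)^{-1}/h'$. By (1), $\sup w'\leq C\int w'$. If $K$ is a compact set whose complement has volume less than $1/(2C)$, it follows that $\sup w'\leq2C\int_Kw'$, and we have just bounded the right side. The polynomial bounds compare $h'$ with $(\det h)^{-1}$ and give $w\geq C^{-1}\varrho^N$. Together with $H\leq Ch$, this is the lower bound.
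\end{proof}

\subsection{A Hartogs lemma}
The first part below is a form of the curve property in \cite[Section 2.7]{Chen}, which goes back to work of Chen and Sun.

\begin{lem}\label{hartogs}
Let $Z'\supset X^s$ be closed with $\Hcal^{2n-3}(Z')=0$, and put $Y=X\setminus Z'$. There is a compact set $K_0\subset Y$ with the following properties.
\begin{enumerate}
\item Each $x\in Y$ has a Stein neighborhood $\Omega\Subset Y$ and open subsets $B,O\Subset\Omega$, with $x\in B$ and $O\subset K_0$, such that $\sup_B\psi\leq\sup_O\psi$ for all plurisubharmonic $\psi$ on $\Omega$. We may take $\Omega$ relatively compact in a larger Stein open subset of $Y$.
\item Every hypersurface of $X$ meets $K_0$.
\item Let $W\subset Y$ be a connected neighborhood of $K_0$. Let $\Ecal$ be a family over a small polydisc $T$, locally free on $W\times T$. Then every holomorphic subbundle of $\Ecal|_{W\times T}$ extends to a coherent subsheaf of $\Ecal$.
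\end{enumerate}
\end{lem}
\begin{proof}
Embed $X$ near a given point, taken as the origin. By the slicing lemma of \cite{Shi}, a generic linear map $(f,g)$ to $\CBbb^{n-2}\times\CBbb^2$ is finite on $X$ near this point and has $\Hcal^1(Z'\cap f^{-1}(0))=0$. So we can choose small $R<R'$, and then $\eta$, with two properties. The neighborhood $U=\{|f|<\eta,\ |g|<R'\}$ is a connected finite branched cover of a product of balls, and the closure of the shell $U\cap\{|g|>R\}$ misses $Z'$. Cover $X$ by finitely many of the sets $U'=\{|f|<\eta/2,\ |g|<R\}$, and let $K_0$ contain the closed shells.

(1) Let $x\in U'\cap Y$. Since $\Hcal^{2n-2}(Z')=0$, there is a linear map $\ell$ to $\CBbb^{n-1}$, as close as we like to $(f,g_1)$, whose fiber through $x$ misses $Z'\cap\overline U$. For small $\tau$, the set $\Omega=U\cap\{|\ell-\ell(x)|<\tau\}$ is Stein and relatively compact in $Y$, and $|f|<3\eta/4$ on it. The fibers of $\ell$ have no isolated points. The maximum principle on them gives the claim with $O=\{R<|g|<R'',\ |\ell-\ell(x)|<\tau/2\}$, where $R<R''<R'$. Decreasing $R'$ and $\tau$ slightly gives the last assertion.

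(2) Suppose a hypersurface meets $U$ but not its shell. The fibers of $f$ on it are then compact, hence finite. This contradicts its dimension.

(3) On $U\times T$, trivialize $\Ecal$ generically by $r$ sections. The subbundle is then described by meromorphic functions on the product of the shell with $T$. Each is a polynomial in a primitive element of the branched cover, with coefficients meromorphic on $\{|f|<\eta\}\times\{R<|g|<R'\}\times T$. These coefficients extend to $|g|<R'$ by Levi's theorem. The sections of $\Ecal$ lying generically in the resulting subspace form a coherent subsheaf on $U\times T$.

For two of our charts, $\overline{U_1'}\cap\overline{U_2'}$ meets only finitely many components of $U_1\cap U_2$. Choose a point of $Y$ in each, and join it to the two shells by paths in the connected sets $U_1\cap Y$ and $U_2\cap Y$. Let $K_0$ contain all these paths. By analytic continuation, both extensions agree with the given subbundle near the chosen point. Hence they agree with each other on that component. The extensions therefore glue, and the result equals the subbundle on the connected set $W\times T$.
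\end{proof}

In the situation of (1), let $u$ be a holomorphic section over $\Omega$ of a Hermitian bundle with bounded curvature. Then $e^{C|z|^2}|u|^2$ is plurisubharmonic. After enlarging $O$ and $K_0$ slightly, the mean value inequality gives
\begin{equation}\label{hull}
\sup_B|u|\leq C\|u\|_{L^2(O)}.
\end{equation}

\section{Comparison with approximate solutions}\label{sec:comparison}
\subsection{Two metrics on one bundle}
Let $H_1$ and $H_2=H_1e^u$ be metrics on a holomorphic bundle of rank $r$ over an open subset of $X^{reg}$. Let $u_1\geq\dots\geq u_r$ be the eigenvalues of $u$. Let $f$ be a smooth nondecreasing function with primitive $\hat f$. As in \cite{Simpson}, applying $\sqrt{-1}\Lambda\dbar$ to $\partial\tr\hat f(u)=\tr(f(u)e^{-u}\partial_{H_1}e^u)$ gives
\begin{equation}\label{simpson}
\Delta\tr\hat f(u)=Q_f+\tr\big(f(u)(\Theta_{H_1}-\Theta_{H_2})\big).
\end{equation}
In a unitary eigenframe, with the usual meaning of the quotients when $u_a=u_b$,
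$$Q_f=\sum_{a,b}\frac{f(u_b)-f(u_a)}{u_b-u_a}\cdot\frac{e^{u_b-u_a}-1}{u_b-u_a}\,|(\partial_{H_1}u)_{ab}|^2\geq0.$$
The next lemma requires no bound on $u$.

\begin{lem}\label{henrici}
For every cut-off $\zeta$ supported in the domain of the metrics, there is such an $f$ with $0\leq f\leq5r$ and
$$d(A_{H_1},A_{H_2})^2\leq C_0\Big(\int\zeta Q_f+e(\zeta)\Big).$$
Here $C_0$ depends only on $X$, the $\omega_j$ and $r$.
\end{lem}
\begin{proof}
Let $v_a=\zeta\max\{-1,\min\{1,u_a-m_a\}\}$, with the constant $m_a$ chosen so that $\int v_a=0$. Take $f$ with $0\leq f\leq5r$ and $f'\geq1$ on each interval $[m_a-2,m_a+2]$. Write $\eps=\int\zeta Q_f+e(\zeta)$.

The $u_a$ are locally Lipschitz. Almost everywhere, the terms of $Q_f$ with $u_a=u_b$ add up to $\sum f'(u_a)|\partial u_a|^2$. Hence $\|dv_a\|_{L^2}^2\leq C\eps$, and $\|v_a\|^2_{L^2}\leq C\eps$ by the Poincar\'e inequality. So $\eta=(\zeta-\sum|v_a|)_+$ satisfies
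$$\|d\eta\|^2_{L^2}+\|1-\eta^2\|^2_{L^2}\leq C\eps.$$

The map $U=e^{-u/2}$ is unitary from $H_1$ to $H_2$. Since $U^{-1}\nabla U$ is skew-Hermitian with $(0,1)$-part $U^{-1}\dbar U$,
$$|\nabla U|^2=2\sum_{a,b}\Big(\frac{e^{(u_b-u_a)/2}-1}{u_b-u_a}\Big)^2|(\partial_{H_1}u)_{ab}|^2.$$
Where $\eta>0$ we have $|u_a-m_a|<1$ for all $a$, and so $|f(u_b)-f(u_a)|\geq\min\{1,|u_b-u_a|\}$. Also
$$(e^{x/2}-1)^2=|e^x-1|\,|\tanh(x/4)|\leq|e^x-1|\min\{1,|x|\}.$$
Thus $\eta^2|\nabla U|^2\leq2\zeta Q_f$. Now use $\Phi=\eta U$ in \eqref{distance}.
\end{proof}

\subsection{Approximate solutions from filtrations}
A \emph{filtered family} is a family with a filtration by coherent subsheaves whose successive quotients $\Gcal^1,\dots,\Gcal^l$ are families of positive rank and of slope $\mu$. We enlarge $\Zcal$ so that it serves for all of them, and fix reference metrics $h_j$ on $\Gcal^j$.

\begin{lem}\label{approx}
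Given a filtered family and $N_0$, there is $N$ such that the following holds for all $s$ and all small $\delta$. Suppose each $G^j_s$ has a HYM metric $H_j$ with constant $\lambda$, and $\delta^{N_0}h_j\leq H_j\leq\delta^{-N_0}h_j$ on $\{\varrho(\cdot,s)>\delta/2\}$. Then on $\{\varrho(\cdot,s)>\delta\}$ the bundle $E_s$ has a metric $\tilde H$ with
\begin{equation}\label{good}
|\Theta_{\tilde H}-\lambda\id|\leq\delta,\qquad\|(h^{-1}\tilde H)^{\pm1}\|_{C^2}\leq\delta^{-N},
\end{equation}
and there is a unitary map $U$ from it to $\bigoplus(G^j_s,H_j)$ with $|\nabla U|\leq\delta$. The $C^2$ norm is taken with respect to $h$ and $\omega$.
\end{lem}
\begin{proof}
We first check that the derivatives of $H=H_j$ are bounded by powers of $\delta^{-1}$, by the usual Calabi-type argument. Using the polynomial bounds, rescale a ball of radius $\delta^N$ to a unit ball on which $\omega$ is $C^4$-close to the Euclidean metric and $|\lambda|\leq1$. In a holomorphic frame we have $L^{-1}\leq H\leq L$, where $L$ is a power of $\delta^{-1}$.

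Let $\Gamma=H^{-1}\partial H$. By \eqref{bochner}, $\Delta\tr H\geq L^{-1}|\Gamma|_H^2-rL$, so $\int|\Gamma|_H^2\leq CL^2$ on a smaller ball. We have $\dbar\Gamma=F_H$, and $\Theta_H$ is a constant scalar. The Bianchi identity therefore expresses the rough Laplacian of $\Gamma$ through the torsion of $\omega$ applied to $\dbar\Gamma$ and the curvature of $\omega$ applied to $\Gamma$. Hence
$$\Delta|\Gamma|_H^2\geq|\nabla\Gamma|_H^2-C|\Gamma|_H(|\nabla\Gamma|_H+|\Gamma|_H)\geq-C|\Gamma|_H^2.$$
The mean value inequality gives $|\Gamma|_H\leq CL$ in the interior. The HYM equation expresses $\Delta H$ as a polynomial in $H^{\pm1}$ and $dH$. Linear elliptic estimates now bound $H$ in $C^2$ by a power of $L$.

Split the filtration $h$-orthogonally. The operator $\dbar$ becomes triangular, with entries $\beta_{ij}:G_s^j\to G_s^i$ for $i<j$. These entries and their first derivatives are bounded by a power of $\delta^{-1}$. For $\tilde H=\bigoplus\tau^{-2j}H_j$, the norms of $\beta_{ij}$ and $\nabla\beta_{ij}$ acquire a factor $\tau^{j-i}$. The Chern connection differs from the direct sum connection by $\beta-\beta^*$, and $|\Theta_{\tilde H}-\lambda\id|\leq C(|\nabla\beta|+|\beta|+|\beta|^2)$. Take $\tau$ to be a large power of $\delta$.
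\end{proof}

\subsection{The comparison estimate}
\begin{prop}\label{compare}
Let $E_s$ be a semistable member of a family, and let $\chi$ be a cut-off supported in $X\setminus Z_s$. Let $\tilde H$ be a metric on $E_s$ near the support of $\chi$, with $e^{-L}h\leq\tilde H\leq e^Lh$ and $L\geq1$. Then
$$d(A_{\tilde H},A_s)^2\leq C_0\int\chi|\Theta_{\tilde H}-\lambda\id|+CLe(\chi).$$
Here $C_0$ depends only on $X$, the $\omega_j$ and $r$, and $C$ depends only on the family.
\end{prop}
\begin{proof}
Regard the fiber at $s$, with a Jordan-H\"older filtration, as a filtered family over a point. For small $\tau$, Lemmas \ref{cutoff}, \ref{sup} and \ref{approx} give a cut-off $\chi'$, and a metric $H$ near its support satisfying \eqref{good} with $\tau$ in place of $\delta$. As $\tau\to0$ we have $e(\chi')|\log\tau|\to0$, and $d(A_H,A_s)\to0$ by \eqref{unitary}. The rates may depend on $s$.

Let $\zeta=\chi\chi'$, and take $f$ from Lemma \ref{henrici} for the pair $\tilde H,H$. Put
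$$w=\tr\hat f(\log\tilde H^{-1}H),\qquad w'=\tr\hat f(\log h^{-1}H).$$
We use three facts, all consequences of $0\leq f\leq5r$. By the min-max principle, $|w-w'|\leq5r^2L$. On the support of $\chi'$, the oscillation of $w'$ is $O(|\log\tau|)$. On the same set $\Delta w'\geq-C$, by \eqref{simpson} and \eqref{reference}. Therefore
\begin{align*}
\int\zeta\Delta w&=\int(w-w')\Delta\zeta+\int w'\Delta\chi'-\int\chi'(1-\chi)\Delta w'\\
&\leq CLe(\chi)+o(1).
\end{align*}
The endomorphism $f(\log\tilde H^{-1}H)$ is self-adjoint for both metrics. So \eqref{simpson} gives
$$\int\zeta Q_f\leq5r^{3/2}\int\chi|\Theta_{\tilde H}-\lambda\id|+CLe(\chi)+o(1).$$
Apply Lemma \ref{henrici} and let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{effective}]
Apply Proposition \ref{compare} to $E$ with the cut-offs of Lemma \ref{cutoff}. For a moderate metric we may take $L=O(|\log\delta|)$, so $Le(\chi)\to0$.
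\end{proof}

\begin{cor}\label{transplant}
Given a family and $N$, there are $C,M$ such that the following holds for small $\delta$. Let $\chi$ be a cut-off supported in $\{\varrho(\cdot,s)>\delta^N\}$, and let $\tilde H$ be a metric on $E_s$ satisfying \eqref{good} near its support. If $|s'-s|\leq\delta^M$ and $E_{s'}$ is semistable, then
$$d(A_{\tilde H},A_{s'})^2\leq C\big(\delta+e(\chi)|\log\delta|\big).$$
\end{cor}
\begin{proof}
In the frames of the polynomial bounds, $\|I_{s,s'}-\id\|_{C^2}\leq\delta^{-N'}|s-s'|$ for some $N'$. Let $\tilde H'$ be the metric on $E_{s'}$ for which $I_{s,s'}$ is unitary. If $M$ is large, then $|\nabla I_{s,s'}|\leq\delta$ and $|\Theta_{\tilde H'}-\lambda\id|\leq2\delta$. Now use \eqref{unitary}, and Proposition \ref{compare} with $L=C|\log\delta|$.
\end{proof}

\section{Almost destabilizing subsheaves}\label{sec:subsheaves}
\subsection{A \L ojasiewicz inequality for subbundles}
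The reduction to finite dimensions below uses the compactness of restriction maps, as in Douady's work \cite{Dou}. The Hartogs lemma allows us to carry it out on a noncompact set.

\begin{lem}\label{loj}
Let $\Ecal$ be a family, let $Z'\supset Z_0$ be closed with $\Hcal^{2n-3}(Z')=0$, and let $F$ be a holomorphic subbundle of $E_0$ on $Y=X\setminus Z'$. Let $s_i\to0$ and $0\leq\eps_i\to0$. Suppose that continuous subbundles $F_i\subset E_{s_i}$, defined on an exhaustion of $Y$, converge locally uniformly to $F$. Suppose also that each point of $Y$ has a neighborhood on which $F_i$ is within $O(\eps_i)$ of a holomorphic subbundle.

After passing to a subsequence, there are a polydisc $T$, a holomorphic map $\sigma:(T,0)\to(S,0)$, points $t_i\to0$, a number $\theta>0$ and a coherent subsheaf $\Fcal\subset\sigma^*\Ecal$ such that
$$|\sigma(t_i)-s_i|\leq C\eps_i^\theta$$
and both $\Fcal$ and $\sigma^*\Ecal/\Fcal$ are families. On a nonempty open subset of $X$, the fiber of $\Fcal$ at $0$ is $F$, and its fiber at $t_i$ is $F_i$ if $\eps_i=0$.
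\end{lem}
\begin{proof}
Take $K_0$ from Lemma \ref{hartogs} and a connected open set $W$ with $K_0\subset W\Subset Y$. On compact subsets of $Y$, identify $E_s$ with $E_0=F\oplus F^\perp$ by $I_{0,s}$. Continuous subbundles over $\overline W$ near $F$ are the graphs of small elements $v$ of the Banach space $\mathfrak E=C^0(\overline W,\Hom(F,F^\perp))$. Let $v_i$ correspond to $F_i$.

Choose finitely many triples $(\Omega_a,B_a,O_a)$ as in Lemma \ref{hartogs}(1), and open sets $B_a'\Subset B_a$ covering $\overline W$. Near $\overline{\Omega_a}$, Cartan's Theorem B identifies $\Ecal$ holomorphically with the constant family $F\oplus E_0/F$, in a way that is the identity on $F$ for $s=0$. In this splitting our subbundle is the graph of a section $u_a(s,v)$ of $\Hom(F,E_0/F)$. It is a pointwise fractional linear function of $v$, holomorphic in $(s,v)$, and $u_a(0,0)=0$. The subbundle is holomorphic exactly where $u_a$ is. We extend the coefficients holomorphically in $s$ to the ambient space of $S$.

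By \eqref{hull}, the assignment $u|_{O_a}\mapsto u|_{B_a}$, for $u$ holomorphic on $\Omega_a$, is well defined and bounded from $L^2$ to $L^\infty$. By continuity and orthogonal projection, it extends to a bounded operator $L_a$ from all of $L^2(O_a)$ to bounded holomorphic sections on $B_a$. Since $O_a\subset W$, we can define a holomorphic map
$$\Psi(s,v)=\big(u_a(s,v)-L_au_a(s,v)\big)_a\in\bigoplus_aC^0\big(\overline{B_a'}\cap\overline W\big).$$
If $s\in S$ and $\Psi(s,v)=0$, then $v$ is a holomorphic subbundle of $E_s|_W$.

Near $\overline{\Omega_a}$, the section describing $F_i$ is locally within $O(\eps_i)$ of holomorphic sections. Patch these by a partition of unity and solve the resulting $\dbar$-equation on $\Omega_a$. This gives one holomorphic section on $\Omega_a$ which is within $O(\eps_i)$ of it on $B_a\cup O_a$. Hence $\|\Psi(s_i,v_i)\|\leq C\eps_i$.

The derivative of $(u_a)_a$ in $v$ at $(0,0)$ has a left inverse $P$, given by a partition of unity. Each $L_a$ is compact as a map to $C^0(\overline{B_a'})$. So $P\circ D_v\Psi(0,0)$ is the identity minus a compact operator. Composing $P$ with a projection onto the range of this Fredholm operator, we get a linear map $P'$ such that $P'D_v\Psi(0,0)$ is surjective with finite dimensional kernel. By the implicit function theorem, $\{P'\Psi=0\}$ is a finite dimensional manifold near $(0,0)$. It contains points $(s_i,v_i')$ with $\|v_i'-v_i\|\leq C\eps_i$, and so $\|\Psi(s_i,v_i')\|\leq C\eps_i$.

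On this manifold, the conditions $s\in S$ and $\Psi=0$ define an analytic germ $T'$. It is already cut out by the equations of $S$ and finitely many linear functionals of $\Psi$. The \L ojasiewicz inequality gives points of $T'$ within $C\eps_i^\theta$ of $(s_i,v_i)$. Lift them to points $t_i$ of a resolution of $T'$, pass to a convergent subsequence, and let $T$ be a small polydisc centered at the limit. Let $\sigma$ be the induced map to $S$.

The tautological subbundle on $W\times T$ extends to $\Fcal\subset\sigma^*\Ecal$ by Lemma \ref{hartogs}(3). The sheaves $\Fcal$ and $\sigma^*\Ecal/\Fcal$ are locally free on $W\times T$. By Lemma \ref{hartogs}(2), no fiber of their singular sets contains a hypersurface. So they are families.
\end{proof}

\subsection{From eigenvalue gaps to subsheaves}
\begin{prop}\label{key}
Let $\Ecal$ be a family with $E_0$ semistable, let $s_i\to0$, and let $0<k<r$. Assume that either
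\begin{enumerate}
\item[(a)] each $E_{s_i}$ has a saturated subsheaf $F_i$ of rank $r-k$ and slope at least $\mu$, in which case we put $\eps_i=0$; or
\item[(b)] each $E_{s_i}$ is stable, and $\eps_i:=\gamma_k(s_i)^{1/2}\to0$.
\end{enumerate}
Then, for a subsequence, there are $T,\sigma,t_i,\theta,\Fcal$ as in Lemma \ref{loj}, where $\Fcal$ has rank $r-k$ and slope $\mu$. In case (a), $\mu(F_i)=\mu$ along this subsequence.
\end{prop}
\begin{proof}
We pass to subsequences freely.

\emph{Step 1: limits in case (a).} Let $V_i=\det(E_{s_i}/F_i)$, with its HYM metric. Let $\Phi_i:\wedge^kE_{s_i}\to V_i$ be the natural map, scaled so that $\int|\Phi_i|^2=1$. By Lemma \ref{sup}, $|\Phi_i|\leq C$, and the Einstein constants $\lambda_i\leq k\lambda$ of $V_i$ are bounded. Since $\Delta\log|\Phi_i|^2\geq-C$, the functions $\log|\Phi_i|^2$ are bounded in $L^1_{loc}(X\setminus Z_0)$.

On a small ball, the same therefore holds for $\psi_i=\log|\Phi_i(e)|^2$, for some member $e$ of a frame of $\wedge^k\Ecal$. By the Poincar\'e-Lelong formula, the zero divisors of $\Phi_i(e)$ have locally bounded volume. On a smaller ball they thus have defining functions $f_i$ with $\log|f_i|$ bounded in $L^1$. The function $\psi_i-\log|f_i|^2$ has Laplacian $-\lambda_i$, so it is locally bounded with all its derivatives. It is the logarithm of the squared norm of a frame of $V_i$. Hence $V_i$ converges smoothly on $X\setminus Z_0$ to a HYM line bundle $V$, and $\Phi_i$ converges to a holomorphic map $\Phi^{(k)}:\wedge^kE_0\to V$. Put $\Sigma=\emptyset$.

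\emph{Step 2: limits in case (b).} Fix a K\"ahler resolution $p$ of $X$. By generic flatness and Noetherian induction on $S$, the sheaves $(p^*(\Ecal|_{X\times\{s\}}))^{**}$ have only finitely many Chern classes for $s$ near $0$. By (C5) and Lemma \ref{sup}(2), the curvatures of the HYM metrics $H_i$ on $E_{s_i}$ are bounded in $L^2_{loc}(X\setminus Z_0)$. Let $V$ be an Uhlenbeck limit, with bubbling set $\Sigma$. For $1\leq j\leq r$, the maps
$$c_j(s_i)^{-1/2}\wedge^j\id:(\wedge^jE_{s_i},\wedge^jh)\to(\wedge^jE_{s_i},\wedge^jH_i)$$
are uniformly bounded by Lemma \ref{sup}(1). They converge smoothly off $Z_0\cup\Sigma$ to holomorphic maps $\Phi^{(j)}:\wedge^jE_0\to\wedge^jV$.

\emph{Step 3: the limit maps do not vanish.} In both cases $|\Phi^{(j)}|\leq C$, and $\int|\Phi^{(j)}|^2=1$ by dominated convergence. Fix Jordan-H\"older filtrations of the semistable sheaves $(\wedge^jE_0)^{**}$. They are filtrations by subbundles off a subvariety $Z_1\supset Z_0$ of codimension at least two. Put $Z'=Z_1\cup\Sigma$ and $Y=X\setminus Z'$.

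Consider the first term of the filtration on which $\Phi^{(j)}$ is not zero. It gives a nonzero map on $Y$ from a stable reflexive sheaf $G_j$ of slope $j\mu$. By the polynomial bounds and Lemma \ref{sup}(2), this map has polynomial growth along $Z_1$ for the HYM metric of $G_j$. By Lemma \ref{liouville} it is injective at every point of $Y$. In particular $\Phi^{(j)}$ has no zero on $Y$.

\emph{Step 4: the hypotheses of Lemma \ref{loj}.} In case (a), $\Phi_i$ gives the Pl\"ucker coordinates of $F_i$. By Step 3, on each compact subset of $Y$ the $F_i$ are eventually subbundles, and they converge to a holomorphic subbundle $F$.

In case (b), let $x_1\geq\dots\geq x_r$ be the eigenvalues of $h^{-1}H_i$. By Step 3, on compact subsets of $Y$ the product $x_1\cdots x_j$ is comparable to $c_j(s_i)$. So $x_{k+1}/x_k$ is comparable to $\eps_i^2$. Let $F_i$ be the sum of the eigenspaces of $x_{k+1},\dots,x_r$. The map $c_k^{-1/2}\wedge^k\id$ is within $O(\eps_i)$ of a rank one map factoring through $\det(E_{s_i}/F_i)$. Hence $\Phi^{(k)}$ has rank one, and $F_i$ converges to the holomorphic subbundle $F$ that it determines.

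Near a point of $Y$, smooth convergence of the connections provides holomorphic frames in which $H_i^{\pm1}$ is bounded. Let $g_i$ be the holomorphic matrix of the identity map from a frame of $\Ecal$ to these frames. Its singular values are comparable to the $x_j^{1/2}$. On a smaller neighborhood, some $k\times k$ minor of $g_i$ has modulus at least $C^{-1}(x_1\cdots x_k)^{1/2}$. The corresponding $k$ rows then have smallest singular value at least $C^{-1}x_k^{1/2}$. On $F_i$ they have norm at most $Cx_{k+1}^{1/2}$. So their kernel is a holomorphic subbundle within $O(\eps_i)$ of $F_i$.

\emph{Step 5: the slope.} Apply Lemma \ref{loj}, and let $\hat F\subset E_0$ be the saturated subsheaf given by $\Fcal$ at $t=0$. As $\Phi^{(k)}$ has rank one, Step 3 identifies its image on $Y$ with $G_k$. The resulting surjection $\wedge^kE_0\to G_k$ on $Y$ extends to a map on $X$, by Hartogs' theorem (\cite{Shi}) and reflexivity. It has the same kernel as $\wedge^kE_0\to\det(E_0/\hat F)$ on an open set, hence generically. Both maps are surjective in codimension one, so $\det(E_0/\hat F)\cong G_k$. Thus $\hat F$ has slope $\mu$, and so do all fibers of the family $\Fcal$. In case (a) these include the $F_i$.
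\end{proof}

\begin{cor}\label{open}
If $E_0$ is semistable, so is $E_s$ for $s$ near $0$. If $E_0$ is stable, so is $E_s$, and its HYM metric with $c_1(s)=1$ satisfies $C^{-1}\varrho^Nh\leq H\leq Ch$ uniformly in $s$.
\end{cor}
\begin{proof}
The first claim follows from the last sentence of Proposition \ref{key}. If $E_0$ is stable, neither (a) nor (b) can occur. So the nearby fibers are stable and the $\gamma_k$ are bounded below. Now apply Lemma \ref{sup}(2).
\end{proof}

\section{Proof of the Donaldson-Uhlenbeck-Yau theorem with parameters}\label{sec:proof}
The openness assertions of Theorem \ref{main} are contained in Corollary \ref{open}. Parts (1) and (2) will be proved for all families, flat or not.

\subsection{H\"older continuity}
Suppose (1) fails. Then there are $s_i,s_i'\to0$ such that $\eta_i=|s_i-s_i'|$ is positive and
\begin{equation}\label{contra}
d(A_{s_i},A_{s_i'})\geq\eta_i^{1/i}.
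\end{equation}
Consider the following data: a subsequence; a holomorphic map of germs $\sigma:(T,0)\to(S,0)$; points $t_i\to0$ with $|\sigma(t_i)-s_i|\leq\eta_i^\theta$ for some $0<\theta<1$; and a structure of filtered family on $\sigma^*\Ecal$, with quotients $\Gcal^1,\dots,\Gcal^l$. Such data exist with $T=S$ and $l=1$. Choose them with $l\leq r$ maximal. All fibers of the $\Gcal^j$ are semistable, since they are the quotients of a filtration of a semistable sheaf by subsheaves of the same slope.

Suppose that, for infinitely many $i$, some $G^j_{t_i}$ is not stable. Or suppose that, for some $\theta'>0$ and infinitely many $i$, it is stable with some $\gamma_k\leq\eta_i^{\theta'}$. In either case Proposition \ref{key} applies to $\Gcal^j$. After a base change it divides $\Gcal^j$ into two families of slope $\mu$, and it moves $t_i$ by at most a positive power of $\eta_i$. Pull back the old filtration, take images, and insert the new term. Since $\sigma$ is Lipschitz, this gives data of length $l+1$, a contradiction.

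Therefore all $G^j_{t_i}$ are eventually stable. Moreover, for every $\theta'>0$, their HYM metrics with $c_1=1$ eventually satisfy $c_r\geq\delta_i$, where $\delta_i=\eta_i^{\theta'}$. By Lemma \ref{sup}(2), the hypothesis of Lemma \ref{approx} holds at $t_i$ with $\delta=\delta_i$ and with $N_0$ \emph{independent of $\theta'$}.

Write $\varrho_T$ for the distance function of the filtered family. We obtain metrics $\tilde H_i$ on $E_{\sigma(t_i)}$ that satisfy \eqref{good} on $\{\varrho_T(\cdot,t_i)>\delta_i\}$. We also obtain cut-offs $\chi_i$ supported there, with $e(\chi_i)\leq C\delta_i^\kappa$. The singular set of the filtered family contains the preimage of $\Zcal$, so $\varrho(x,\sigma(t))\geq\varrho_T(x,t)^N$ by the \L ojasiewicz inequality. Thus Corollary \ref{transplant} applies to $\Ecal$ at $\sigma(t_i)$, with $M$ independent of $\theta'$.

Now fix $\theta'<\theta/M$. For large $i$, both $s_i$ and $s_i'$ lie within $\delta_i^M$ of $\sigma(t_i)$. Comparing both connections with $A_{\tilde H_i}$ gives
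$$d(A_{s_i},A_{s_i'})^2\leq C\big(\delta_i+\delta_i^\kappa|\log\delta_i|\big).$$
The right side is bounded by a fixed positive power of $\eta_i$. This contradicts \eqref{contra} and proves (1).

\subsection{Stable fibers and the inverse estimate}\label{sec:inverse}
Let $E_0$ be stable. On compact subsets of $X\setminus Z_0$, identify $E_s$ with $E_0$ by $I_{0,s}$. Then $\dbar_s=\dbar_0+a_s$, with $a_s$ holomorphic in $s$. Fix a ball $B_0\Subset X\setminus Z_0$, and scale $H_s$ so that $\int_{B_0}\tr(h^{-1}H_s)=1$.

By Corollary \ref{open} and the interior estimates in the proof of Lemma \ref{approx}, the $H_s^{\pm1}$ are bounded in every $C^l$ on compact sets. By Lemma \ref{liouville}, any limit as $s\to0$ is $H_0$. So $H_s\to H_0$ smoothly on compact sets.

\begin{prop}\label{inverse}
For each compact $K\subset X\setminus Z_0$ there is a compact $K'\subset X\setminus Z_0$ such that, for $s,s'$ near $0$,
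$$\|H_s-H_{s'}\|_{L^2(K)}\leq C\big(d_{K'}(A_s,A_{s'})+|s-s'|\big).$$
Under the hypotheses of Theorem \ref{main}(3), also $|s-s'|\leq Cd_{K'}(A_s,A_{s'})$.
\end{prop}
\begin{proof}
We may assume that $K$ contains $B_0$ and the set $K_0$ of Lemma \ref{hartogs} for $Z'=Z_0$. For each compact $K_1\subset X\setminus Z_0$ there is another, $K_2$, such that sections of $\End E_s$ satisfy
\begin{equation}\label{dbarest}
\|\Psi\|_{W^{1,2}(K_1)}\leq C\big(\|\Psi\|_{L^2(K)}+\|\dbar_s\Psi\|_{L^2(K_2)}\big)
\end{equation}
uniformly for small $s$. Indeed, on each set $\Omega$ of Lemma \ref{hartogs}(1), solve $\dbar_s\Psi'=\dbar_s\Psi$ with H\"ormander's estimate and apply \eqref{hull} to $\Psi-\Psi'$. Interior estimates for $\dbar_s$ then give \eqref{dbarest}.

If the proposition fails, it fails along sequences $s_i,s_i'\to0$ and maps $\Phi_i$, for which the quantity in \eqref{distance}, taken over an exhaustion by compact sets, is some $\eps_i\to0$. A subsequence of the $\Phi_i$ converges in $L^2_{loc}$ to a parallel unitary endomorphism of $E_0$. This is a scalar $b$ with $|b|=1$. Write $\Phi_i=b_i\id+\Psi_i$ with $\int_K\tr\Psi_i=0$, and put
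$$\tau_i=\|\Psi_i\|_{L^2(K)}+|s_i-s_i'|.$$
On each compact set,
$$\dbar_{s_i}\Psi_i=-(a_{s_i'}-a_{s_i})\Phi_i+O_{L^2}(\eps_i).$$

Suppose $\eps_i=o(\tau_i)$ along a subsequence. By \eqref{dbarest} we may assume that $\Psi_i/\tau_i\to\Psi$ in $L^2_{loc}$ and $(s_i'-s_i)/\tau_i\to v\in T_0S$. Then
$$\dbar_0\Psi=-b\,\partial_va,\qquad\int_K\tr\Psi=0,\qquad\|\Psi\|_{L^2(K)}+|v|=1.$$
If $v=0$, then $\Psi$ is a holomorphic endomorphism of $E_0$. It is then a scalar, hence zero, which is absurd. This shows that $\tau_i=O(\eps_i+|s_i-s_i'|)$ in all cases.

The form $\partial_va$ represents the restriction to $X\setminus Z_0$ of the Kodaira-Spencer class of $v$. So the corresponding extension of $E_0$ by $E_0$ splits off $Z_0$. Under the hypotheses of (3), its middle term is reflexive, so the splitting extends to $X$ and $v=0$. In that case we conclude that $\tau_i=O(\eps_i)$.

Finally, the bound on $\id-\Phi_i^*\Phi_i$ gives $\|H_{s_i}-|b_i|^2H_{s_i'}\|_{L^2(K)}=O(\eps_i+\tau_i)$. The normalization on $B_0$ then gives $|b_i|^2=1+O(\eps_i+\tau_i)$. So both estimates hold along our sequences, a contradiction.
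\end{proof}

The second estimate proves (3). The first, together with (1), gives H\"older continuity of $H_s$ in $L^2$ on compact sets. Interpolation with the uniform $C^l$ bounds proves (2), after halving $\alpha$.

\begin{proof}[Proof of Corollary \ref{moduli}]
The projective scheme $\overline M(P)$ is a GIT quotient $\pi:R\to\overline M(P)$ of an open subset of a Quot scheme, which carries a flat family (\cite[Chapter 4]{HL}). The connection $A_q$ depends only on $\pi(q)$. The zero set $D\subset R$ of the moment map is compact and semialgebraic, and it maps onto $\overline M(P)$ (\cite{Kir}). By Theorem \ref{main}(1), $q\mapsto A_q$ is H\"older continuous on $D$. By the \L ojasiewicz inequality, any pair $(q,q')\in D\times D$ is within $C\dist(\pi q,\pi q')^\theta$ of a pair in $D\times D$ with equal images. Hence $E\mapsto A_E$ is H\"older continuous on $\overline M(P)$. By compactness it is a closed map.

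Let $E\in M(P)$ and $F\in\overline M(P)$ satisfy $A_F=A_E$. Then $F$ is slope stable and $F\subset F^{**}\cong E$. The Hilbert polynomials agree, so $F\cong E$. Thus the map is injective on $M(P)$, and $M(P)$ is the full preimage of its image. The restriction to $M(P)$ is therefore a homeomorphism onto its image, which is described by (C2). The inverse is locally Lipschitz by Theorem \ref{main}(3), applied to a local universal family.
\end{proof}

\subsection{Locally trivial families}
We prove (4) by the implicit function theorem, in a space that requires no knowledge of $H_0$ near $Z_0$ beyond (C3). Work on $X\setminus Z_0$ with $(E_0,H_0)$. Since $\omega$ is balanced and $\Theta_{H_0}$ is scalar, the operator $L=\sqrt{-1}\Lambda\dbar\partial$ on $\End E_0$ equals $\frac12\nabla^*\nabla$.

Let $R=(1-\Delta)^{-1}$, extended to nonnegative functions by monotone convergence. Let $\Kfrak$ be the Banach space of measurable tensors with $\|f\|_\Kfrak=\|R|f|\|_{L^\infty}<\infty$. Then $L^\infty\subset\Kfrak\subset L^1$. Put
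$$\Bfrak=\{u\in L^\infty\cap W^{1,2}(\End E_0):Lu\in\Kfrak\},\qquad\|u\|_\Bfrak=\|u\|_{L^\infty}+\|Lu\|_\Kfrak.$$
Applying $R$ to $|\nabla u|^2=\Delta|u|^2+2\operatorname{Re}\langle Lu,u\rangle$ gives $\||\nabla u|^2\|_\Kfrak\leq C\|u\|_\Bfrak^2$. So $\Bfrak$ is a Banach algebra, closed under adjoints.

The operator $L$ is an isomorphism between the subspaces of $\Bfrak$ and $\Kfrak$ defined by $\int\tr=0$. Injectivity follows from irreducibility. For surjectivity, take $f$ in the target. By Kato's inequality and truncation, $v=(1+L)^{-1}f$ exists in $W^{1,2}$ and satisfies $|v|\leq R|f|$. Also $\int\tr v=0$. By (C1), $L$ has discrete spectrum, so we can solve $Lv'=v$ with $\int\tr v'=0$. Moser iteration shows that $v'$ is bounded. Then $L(v+v')=f$.

Let $\phi$ be a local holomorphic endomorphism of the sheaf $E_0$, and let $\rho$ be smooth with compact support in its domain. By (C3), $\phi$ is bounded. We have $L\phi=0$, and \eqref{bochner} gives
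$$\rho^2|\nabla\phi|^2\leq2\Delta(\rho^2|\phi|^2)+C\sup|\phi|^2.$$
Using this for a slightly larger cut-off, we get $\rho\phi\in\Bfrak$ with $\|\rho\phi\|_\Bfrak\leq C\sup|\phi|$.

The family is obtained by gluing copies of $E_0$ over a finite Stein cover, by automorphisms $g_{ij}(s)$ with $g_{ij}(0)=\id$. Extend these holomorphically to $s$ in the ambient space of $S$. For a partition of unity $\{\rho_j\}$, put
$$J_i=\sum_j\rho_jg_{ij},\qquad a(s)=\sum_i\rho_iJ_i^{-1}\dbar J_i.$$
For $s\in S$, the $J_i$ identify $(E_0,\dbar+a(s))$ with $E_s$. By the preceding paragraph and a Neumann series, $a(s)=\sum_j\phi_j(s)\dbar\rho_j$, with $\phi_j$ holomorphic as maps into $\Bfrak$.

For the operator $\dbar+a$ and the metric $H_0e^u$,
$$\Theta-\lambda\id=\sqrt{-1}\Lambda(\partial a+\dbar b+a\wedge b+b\wedge a),\qquad b=e^{-u}\partial e^u-e^{-u}a^*e^u.$$
This is a real-analytic function of $(s,u)$ with values in $\Kfrak$. Its trace is the divergence of an $L^2$ form, so it has integral zero. Thus $e^{u/2}(\Theta-\lambda\id)e^{-u/2}$ defines a real-analytic map between the self-adjoint parts of the two subspaces above. Its derivative in $u$ at $(0,0)$ is $L$. The implicit function theorem gives a real-analytic solution $u(s)\in\Bfrak$.

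Locally, $g=e^u$ solves a diagonal elliptic system with $|Lg|\leq C|\nabla g|^2+C'$, where $C$ does not depend on the point. Also $\|g-\id\|_{L^\infty}$ is small. So $g$ is continuous, and then smooth (\cite[Chapters VI and VII]{Gia}). For $s\in S$ the resulting HYM metric on $E_s$ is moderate. By Lemma \ref{liouville} it is a multiple of $H_s$. The normalizing factor on $B_0$ is real-analytic in $s$. This proves (4), and completes the proof of Theorem \ref{main}.

\section{Failure of analyticity}\label{sec:examples}
\subsection{A lower bound from flux}
Let $\Ecal$ be a flat family of stable reflexive sheaves over a disc, with $H_t$ scaled as in Section \ref{sec:inverse}. Let $o\in X$ have a neighborhood $U$ such that $U\setminus\{o\}$ is smooth and all $E_t$ are locally free there. Suppose that $(E_0,H_0)|_U$ is an orthogonal direct sum of holomorphic subsheaves, one of which is $G$. Suppose that the inclusion of $G$ extends to maps $\phi_t:G\to E_t|_U$, holomorphic in $t$. With the fixed metric $H_0|_G$ on the source, put
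$$w_t=|\wedge^{\rank G}\phi_t|^2,\qquad v_t=(\tfrac34-w_t)_+.$$
Then $w_0=1$, and $w_t\to1$ locally uniformly on $U\setminus\{o\}$.

\begin{lem}\label{flux}
For any neighborhood $U'\Subset U$ of $o$, there is a compact $K\subset X\setminus Z_0$ such that, for small $t$,
$$\int_{U'}|dv_t|^2\leq C\big(d_K(A_t,A_0)+|t|\big).$$
\end{lem}
\begin{proof}
The metrics on $G$ and $E_t$ are HYM with the same constant. So $w_t$ is subharmonic by \eqref{bochner}, and it is locally bounded on $U$ by (C3). Take $\chi\in C_c^\infty(U)$ with $\chi\geq0$ and $\chi=1$ on $U'$. For small $t$, $v_t$ vanishes near $\partial U'$. Hence
$$\tfrac12\int_{U'}|dv_t|^2=\int_{U'}v_t\Delta w_t\leq\int\chi\Delta w_t=\int(w_t-1)\Delta\chi.$$
The support of $\Delta\chi$ is compact in $U\setminus\{o\}$. Now apply Proposition \ref{inverse}.
\end{proof}

To prove Theorem \ref{examples}, we may assume $\beta<1$. Fix an integer $m>4/\beta$. By Corollary \ref{open}, it suffices to check stability at $t=0$, and local sections of $\Ecal$ have $H_t$-norm bounded uniformly in $t$.

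\subsection{Over a normal surface}
Let $B$ be a curve of genus at least two, with a coordinate disc $D=\{|z|<1\}$. Let $x$ be an affine coordinate on $\PBbb^1$. Let $X$ be the blow-up of $B\times\PBbb^1$ along the ideal $(x,z^{2m})$, with projection $f:X\to B$. Its only singular point $o$ is the origin of the chart $xy=z^{2m}$.

Let $\Lcal$ be the reflexive ideal of functions vanishing to order $m$ along the exceptional curve. Near $o$ we have $\Lcal=(x,z^m)$ and $(\Lcal^{\otimes2})^{**}=(x)$. The latter sheaf is free near $o$, and $x\otimes x$ is $x$ times its generator. By (C3) for this sheaf and its dual, the HYM norm of the section $x$ of $\Lcal$ satisfies
\begin{equation}\label{normx}
|x|_\Lcal^2\geq C^{-1}|x|.
\end{equation}

Let $V$ be an irreducible unitary flat bundle of rank two on $B$, and put $E_0=\Lcal\otimes f^*V$. The product metric is admissible and HYM, and $\End E_0=f^*\End V$ has only scalar sections. So $E_0$ is stable. Over $X_D=f^{-1}(D)$ it is the orthogonal sum $\Lcal\oplus\Lcal$.

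Near $o$ there is an exact sequence
$$0\to\Lcal\xrightarrow{\ j\ }\Ocal e_1\oplus\Ocal e_2\to\Lcal\to0,$$
where $e_1\mapsto x$, $e_2\mapsto z^m$, and
$$j(x)=z^me_1-xe_2,\qquad j(z^m)=ye_1-z^me_2.$$
The fibers of $f$ are curves, so $H^2(X_D,\Ocal)=0$. By the local-to-global sequence for $\Ext$, the sequence above is the germ of an extension $0\to\Lcal\xrightarrow{j}J\to\Lcal\to0$ on $X_D$. Define
$$E_t=(\Lcal\oplus J)/\{(t\xi,-j\xi):\xi\in\Lcal\}\qquad\text{on }X_D.$$
This is a flat family of extensions of $\Lcal$ by $\Lcal$, so its members are reflexive. At $t=0$ it equals $\Lcal\oplus\Lcal$. Over $(D\setminus\{0\})\times\PBbb^1$ we have $H^1(\Ocal)=0$, so $J$ splits there. A splitting identifies the family with the constant family $\Lcal\oplus\Lcal$, by the identity at $t=0$. We can therefore glue it to the constant family $E_0$ on $X\setminus f^{-1}(0)$.

Let $\phi_t:\Lcal\to E_t$ be the inclusion of the first factor, so that $t\phi_t(x)=z^me_1-xe_2$. By \eqref{normx},
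$$w_t\leq C|x|/|t|^2\qquad\text{where }|z|^m\leq|x|.$$
Put $\tau=c|t|^2$ with $c$ small, and fix a small $R>0$. Consider the region $\{|z|^m\leq\tau\leq|x|\leq R\}$. On it $y=z^{2m}/x$ has bounded differential, so $\omega$ is uniformly comparable to the Euclidean metric in $(x,z)$. For small $t$ we have $v_t\geq\frac12$ on $|x|=\tau$ and $v_t=0$ on $|x|=R$. Each annulus $\{z=\text{const}\}$ therefore carries Dirichlet energy at least $C^{-1}/\log(R/\tau)$. Integrating in $z$ gives
$$\int_{U'}|dv_t|^2\geq\frac{|t|^{4/m}}{C\log(1/|t|)}.$$
Since $4/m<\beta<1$, Lemma \ref{flux} proves Theorem \ref{examples}(1).

\subsection{Over a smooth threefold}
Let $\tilde X\subset\PBbb^7$ be defined by $\sum_ja_j^kx_j^2=0$ for $0\leq k\leq3$, with distinct $a_j$. By Vandermonde's determinant, every point of $\tilde X$ has at least five nonzero coordinates. So $\tilde X$ is smooth, and the involution $\iota$ changing the signs of four coordinates acts freely. Let $\pi:\tilde X\to X=\tilde X/\iota$ be the quotient. By the Lefschetz theorem, $b_2(\tilde X)=1$ and $\operatorname{Pic}\tilde X=\mathbb Z\,\Ocal(1)$.

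Fix $\tilde o\in\tilde X$. Let $f_1,f_2,f_3$ be the $m$-th powers of three general linear forms vanishing at $\tilde o$. They form a regular sequence, and none of them vanishes at $\iota\tilde o$. The cokernel $F$ of $(f_j):\Ocal(-m)\to\Ocal^3$ has rank two. It has projective dimension one and finitely many singular points, so it is reflexive. It is also stable. Indeed, a destabilizing quotient would give a nonzero map $F\to\Ocal(k)$ with $k\leq m/2$. This is a syzygy of the $f_j$ with coefficients of degree less than $m$, whereas all syzygies are generated by the Koszul relations.

Let $g$ be a form of degree $m$ with $g(\tilde o)\neq0$. Consider the quotient of $\Ocal^6$, with basis $e_j,e_j'$, by the relations
$$\sum_jf_je_j=tg\,e_1',\qquad\sum_j(\iota^*f_j)e_j'=t(\iota^*g)\,e_1.$$
For small $t$ the relation matrix has full rank off a finite set. So this is a flat family of reflexive sheaves of rank four. It is equivariant under the lift of $\iota$ exchanging $e_j$ and $e_j'$, and it descends to a family $E_t$ on $X$.

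We have $\pi^*E_0=F\oplus\iota^*F$. The summands are not isomorphic, since only the first is singular at $\tilde o$. They are therefore the only nontrivial proper saturated subsheaves of the same slope, and neither is invariant. Hence $E_0$ is stable, and $\pi^*H_0$ is the orthogonal sum of HYM metrics on $F$ and $\iota^*F$.

Identify $X$ with $\tilde X$ near $o=\pi(\tilde o)$. There the $E_t$ are locally free for $t\neq0$. The summand $G=\iota^*F$ is free with frame $e_1',e_2'$, and we let $\phi_t$ send this frame to the sections of $E_t$ with the same names. The first relation gives
$$w_t\leq C|e_1'|_{H_t}^2\leq C\dist(\cdot,o)^{2m}/|t|^2.$$
So $v_t\geq\frac12$ on a ball of radius $c|t|^{1/m}$. In real dimension six the capacity of a ball is comparable to the fourth power of its radius. Hence $\int_{U'}|dv_t|^2\geq C^{-1}|t|^{4/m}$, and Lemma \ref{flux} proves Theorem \ref{examples}(2).

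\end{document}
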